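\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\title{Almost $k$-covers of the hypercube with nearly linear excess:\\
a disproof of the Clifton--Huang conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the least number of affine hyperplanes in $\mathbb R^n$ that avoid the origin and cover every other vertex of $\{0,1\}^n$ at least $k$ times. Clifton and Huang showed that $f(n,k)\le n+\binom k2$ and conjectured that equality holds for every $k$ once $n$ is large. We prove that $f(n,k)\le n+O(k\log^2k)$, uniformly in $n$. This disproves the conjecture for every sufficiently large $k$. Together with the lower bound $n+2k-3$ of Sauermann and Wigderson, it determines $f(n,k)-n$ up to a factor $O(\log^2k)$ for all $n\ge 2k-3$. The construction treats a cover as an error-detecting code; Bishnoi, Boyadzhiyska, Das and M\'esz\'aros related covers to codes over $\mathbb F_2$.
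\end{abstract}

\section{Introduction}

An \emph{almost $k$-cover} of $\{0,1\}^n$ is a multiset of affine hyperplanes in $\mathbb R^n$ such that the origin lies on none of them and every other vertex lies on at least $k$ of them. Let $f(n,k)$ be the minimum size of an almost $k$-cover. The \emph{excess} of a cover is its size minus $n$. Logarithms are to base $2$, and $[m]=\{1,\dots,m\}$.

\subsection*{Previous results}

Alon and F\"uredi \cite{AF} proved that $f(n,1)=n$, and it follows easily that $f(n,2)=n+1$. Clifton and Huang \cite{CH} proved that $f(n,3)=n+3$ for $n\ge2$, and that $f(n,k)\ge n+k+1$ for $k\ge4$ and $n\ge3$. They also observed that
\begin{equation}\label{eq:CH}
f(n,k)\le n+\binom k2 .
\end{equation}
For this, take the $n$ hyperplanes $x_i=1$ and, for each $j\in[k-1]$, take $k-j$ copies of $x_1+\dots+x_n=j$.

\begin{conjecture}[Clifton and Huang \cite{CH}]
For every $k\ge1$ and all sufficiently large $n$, we have $f(n,k)=n+\binom k2$.
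\end{conjecture}

Alon proved the conjectured lower bound, by a Ramsey argument, for covers that contain all the hyperplanes $x_i=1$; see the concluding section of \cite{CH}. The best general lower bound is
\begin{equation}\label{eq:SW}
f(n,k)\ge n+2k-3\qquad(k\ge2).
\end{equation}
Sauermann and Wigderson \cite{SW} proved this for $n\ge2k-3$, and Huang, Wang and Wang \cite{HWW} extended it to $n\ge k-1$. The bound \eqref{eq:SW} is sharp for the corresponding problem about polynomials vanishing to order $k$ \cite{SW}.

The bound \eqref{eq:CH} is known not to be sharp in small dimensions. For fixed $n$ and $k\to\infty$, one has $f(n,k)=(1+\frac12+\dots+\frac1n+o(1))k$ \cite{CH}, and the constructions in \cite{HWW} improve on \eqref{eq:CH} when $k\ge3$ and $n<\lfloor k^2/4\rfloor$. To our knowledge, no improvement of \eqref{eq:CH} was known for any fixed $k$ and arbitrarily large $n$.

\subsection*{New results}

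\begin{theorem}\label{thm:main}
Let $k\ge2$ and $h=\lceil\log k\rceil$. For every $n\ge1$,
\[
f(n,k)\le n+3600\,k\,(2h+1)(3h+7).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For every $k>2^{25}$ and every $n\ge1$, we have $f(n,k)<n+\binom k2$. In particular, the Clifton--Huang conjecture is false. Moreover, $f(n,k)-n=k^{1+o(1)}$ as $k\to\infty$, uniformly over $n\ge k-1$.
\end{corollary}

\begin{proof}
If $k>2^{25}$, then $h\ge26$ and $k-1\ge2^{h-1}$. So it suffices to check that $7200(2h+1)(3h+7)<2^{h-1}$. For $h=26$ this reads $32\,436\,000<33\,554\,432$, and each further increment of $h$ multiplies the left side by less than $2$. The last assertion follows from Theorem~\ref{thm:main} and \eqref{eq:SW}.
\end{proof}

We have not optimised the constants. The proof of Theorem~\ref{thm:main} is self-contained.

\subsection*{The idea}

Bishnoi, Boyadzhiyska, Das and M\'esz\'aros \cite{BBDM} observed that over $\mathbb F_2$ an almost $k$-cover is the same thing as a linear code of minimum distance at least $k$: the codeword of a point records which hyperplanes contain it. In particular, the Gilbert--Varshamov argument gives covers of excess $O(k\log n)$. A version of this argument works over $\mathbb R$ (Lemma~\ref{lem:GV}). It gives a small excess provided that we only have to cover vectors of weight $O(k)$ in $k^{O(1)}$ coordinates. We reduce the problem in any dimension to $O(\log k)$ problems of this kind, and the reduction uses exactly one hyperplane per variable.

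The excess in \eqref{eq:CH} is spent on testing whether a count $Z$ equals $j$, for many $j$ and many times each. We replace such a test by the hyperplane $y+Z/j=1$, where $y$ is a new \emph{control} variable. This adds no excess, but a vertex can now evade the test by having $y=1$. To limit evasion, we pass each counted unit from one test to the next along a \emph{track} of new variables. The hyperplanes of the track ensure that a unit counted at a test with $y=0$ is passed on, whereas a unit counted at a test with $y=1$ is used up. If there are only $O(k)$ units, the vector of controls therefore has weight $O(k)$, and Lemma~\ref{lem:GV} applies to it.

A vertex may also break the rules of a track, at the price of lying on one hyperplane. Such errors are detected by \emph{alarms}, which feed new units into the tracks through a sparse system of checks. We use $O(\log k)$ \emph{levels} of tracks, each twice as sensitive as the one before. Each level guarantees that the next receives only $O(k)$ units.

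\section{Two lemmas from coding theory}

The first lemma is the real counterpart of the Gilbert--Varshamov construction used in \cite{BBDM}. Sampling at dyadic densities is a standard device in the construction of selective families; compare \cite{KG}.

\begin{lemma}\label{lem:GV}
Let $r\ge2$ and $k,T\ge1$ be integers. There is a multiset of at most $(16k+32T)\lceil\log r\rceil$ hyperplanes of the form $\sum_{i\in B}y_i=1$, with $\emptyset\ne B\subseteq[r]$, that covers at least $k$ times every $y\in\{0,1\}^r$ of weight between $1$ and $T$.
\end{lemma}

\begin{proof}
Put $b=\lceil\log r\rceil$. For each $w\in\{1,2,4,\dots\}$ with $w\le\min(T,r)$, choose $m=8(k+2wb)$ independent random sets $B\subseteq[r]$, including each element independently with probability $1/(2w)$. If $S\subseteq[r]$ and $w\le|S|<2w$, then
\[
\Pr(|B\cap S|=1)=\frac{|S|}{2w}\Bigl(1-\frac1{2w}\Bigr)^{|S|-1}\ge\frac1{2e}>\frac16 .
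\]
Let $X$ be the number of the $m$ sets that meet $S$ in exactly one element. Since $(11/12)^8<1/2$, Markov's inequality gives
\[
\Pr(X<k)\le2^k\,\mathbb E\,2^{-X}\le2^k(11/12)^m<2^{-2wb}\le r^{-2w}.
\]
There are at most $r^{2w-1}$ such sets $S$, so some choice gives $X\ge k$ for all of them. Combine these choices over all $w$ and discard the empty sets. There are at most $b+1\le2b$ values of $w$, and their sum is less than $2T$. Hence at most $16kb+32Tb$ sets are used.
\end{proof}

The second lemma is the usual unique-neighbour property of a random sparse check matrix, as in expander codes \cite{SS}.

\begin{lemma}\label{lem:unique}
Let $A,E,N$ be positive integers with $N\ge2^{16}A^2E^3$, and let $R$ be a set with $|R|\le AN$. There is a map $\varphi:R\times[4]\to[N]$ such that, for every $S\subseteq R$ with $|S|\le E$, at least $|S|$ elements of $[N]$ have exactly one preimage in $S\times[4]$.
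\end{lemma}

\begin{proof}
Choose the values of $\varphi$ independently and uniformly. Fix $S$ with $|S|=m\in[E]$. Suppose that $\varphi(S\times[4])$ has $d$ elements, of which $u$ have exactly one preimage in $S\times[4]$. Then $4m\ge u+2(d-u)$, so $u\ge m$ whenever $d\ge5m/2$.

Reveal the $4m$ values one at a time. If $d<5m/2$, then more than $3m/2$ of them repeat an earlier value. Each does so with conditional probability at most $4E/N\le1$. Thus $S$ fails with probability at most $2^{4m}(4E/N)^{3m/2}$. The probability that some $S$ fails is at most
\[
\sum_{m=1}^E(AN)^m\,2^{4m}(4E/N)^{3m/2}
=\sum_{m=1}^E\bigl(128\,AE^{3/2}N^{-1/2}\bigr)^m
\le\sum_{m=1}^E2^{-m}<1. \qedhere
\]
\end{proof}

\section{The construction}

\subsection*{Parameters}

Fix $k\ge2$ and put
\[
h=\lceil\log k\rceil,\quad D=2^h,\quad L=2h+1,\quad T=110k,\quad r=k^2T,\quad M=9L(1+2r+6Dr).
\]
Since $D\ge k\ge2$, we have
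\[
L\le D^2,\qquad r\le2^{3h+7}\le D^{10},\qquad M\le81LDr\le D^{20}.
\]

We first dispose of small $n$. Clearly $f(1,k)=k$. For $2\le n<D^{92}$, the $n$ hyperplanes $x_i=1$ cover all vertices of weight at least $k$ often enough. Lemma~\ref{lem:GV}, applied in dimension $n$ with weight bound $k$, handles the other nonzero vertices. Hence
\[
f(n,k)\le n+48k\lceil\log n\rceil\le n+4416\,kh,
\]
which is within the bound of Theorem~\ref{thm:main}.

From now on let $n\ge D^{92}$, and write
\[
n=Lr+MN+P,\qquad 0\le P<M,
\]
with $N$ and $P$ integers. Since $n-Lr\ge D^{91}$, we have $N\ge D^{71}$. Let
\[
\Lambda=\{-3,-2,-1,1,2,3,4,5,6\}.
\]

\subsection*{Variables}

A \emph{level} is an integer $\ell\in\{0,\dots,2h\}$. A \emph{track of level $\ell$} is a triple $t=(\ell,v,\lambda)$ with $v\in[N]$ and $\lambda\in\Lambda$. A \emph{site} of the track $t$ is a pair $s=(t,i)$ with $i\in[r]$. We name the coordinates of $\mathbb R^n$ as follows.
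\begin{itemize}
\item Each level $\ell$ has control variables $y_{\ell,1},\dots,y_{\ell,r}$.
\item Each track $t$ has variables $x_{t,0},x_{t,1},\dots,x_{t,r}$ and $z_{t,1},\dots,z_{t,r}$.
\item Each site $s$ has variables $\sigma_{s,a,g}$ and $\tau_{s,a,g}$, for $0\le a<D$ and $g\in[3]$.
\item There are padding variables $w_p$, for $p\in[P]$.
\end{itemize}
There are $9LN$ tracks, so the number of variables is $Lr+9LN(1+2r+6Dr)+P=n$.

\subsection*{Linear forms}

The following expressions are homogeneous linear forms in the variables above. They are not new variables.

For a site $s=(t,i)$ on a track of level $\ell$, write $y_s=y_{\ell,i}$ and
\[
\delta_{s,1}=x_{t,i-1}-z_{t,i},\qquad
\delta_{s,2}=z_{t,i}-x_{t,i},\qquad
\delta_{s,3}=x_{t,i}-x_{t,i-1}.
\]
Let $\mathcal S$ be the disjoint union of $[P]$ and the set of all sites of all levels. An \emph{alarm} is a pair $(s,a)$ with $s\in\mathcal S$ and $0\le a<D$. Its \emph{value} is
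\[
\alpha_{s,a}=
\begin{cases}
\sum_{g=1}^3(\sigma_{s,a,g}+\tau_{s,a,g}-y_s)&\text{if $s$ is a site},\\[2pt]
w_s&\text{if }s\in[P].
\end{cases}
\]
At every vertex of the cube, every alarm has its value in $\Lambda\cup\{0\}$.

The \emph{probes of level $\ell$} are the elements of
\[
R_\ell=\mathcal S\times\{0,\dots,2^\ell-1\}.
\]
The \emph{value} of the probe $q=(s,j)$ is $\alpha(q)=\alpha_{s,\,j\bmod D}$. Thus every level probes the sites of all levels, including its own. We have
\[
|R_\ell|\le D^2(9LrN+P)\le2D^2MN\le D^{23}N.
\]
Apply Lemma~\ref{lem:unique} with $A=D^{23}$ and $E=3k\le D^3$. This is allowed because $2^{16}A^2E^3\le D^{71}\le N$. Fix the resulting map $\varphi_\ell:R_\ell\times[4]\to[N]$ for each level $\ell$. For $v\in[N]$ and $i\in[r]$, put
\[
I_{\ell,v}=\sum_{(q,b)\in\varphi_\ell^{-1}(v)}\alpha(q),
\qquad
Z_{\ell,i}=\sum_{t\text{ of level }\ell}z_{t,i}.
\]
Finally, let $\kappa(i)$ be the element of $[T]$ congruent to $i$ modulo $T$.

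\subsection*{Hyperplanes}

The multiset $\mathcal H$ consists of six families.
\begin{enumerate}
\item[(H1)] Each track $t=(\ell,v,\lambda)$ has a \emph{start hyperplane}
\[
x_{t,0}+I_{\ell,v}/\lambda=1.
\]
\item[(H2)] Each site $s=(t,i)$ has two \emph{site hyperplanes}
\[
z_{t,i}+x_{t,i}-y_s=1,\qquad z_{t,i}+x_{t,i}+2x_{t,i-1}+y_s=2.
\]
\item[(H3)] Each alarm $(s,a)$ with $s$ a site has six \emph{alarm hyperplanes}
\[
\sigma_{s,a,g}+\delta_{s,g}=1,\qquad \tau_{s,a,g}-\sigma_{s,a,g}+y_s=1\qquad(g\in[3]).
\]
\item[(H4)] For each level $\ell$ and each $i\in[r]$ there is a \emph{control hyperplane}
\[
y_{\ell,i}+Z_{\ell,i}/\kappa(i)=1.
\]
\item[(H5)] For each $p\in[P]$ there is the hyperplane $w_p=1$.
\item[(H6)] For each level $\ell$ we take the hyperplanes of Lemma~\ref{lem:GV}, with parameters $r,k,T$, in the variables $y_{\ell,1},\dots,y_{\ell,r}$.
\end{enumerate}
Each equation has a nonzero homogeneous linear form on the left and a nonzero constant on the right. So each defines a hyperplane that avoids the origin.

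The families (H1)--(H5) together have $9LN(1+2r+6Dr)+Lr+P=n$ members. Since $16k+32T=3536k$, it follows that
\begin{equation}\label{eq:size}
|\mathcal H|\le n+3536\,k\,(2h+1)(3h+7).
\end{equation}

\section{Proof that $\mathcal H$ is an almost $k$-cover}

Fix a vertex of $\{0,1\}^n$, and evaluate all variables and forms at it. Call a member of $\mathcal H$ \emph{hit} if it contains this vertex. Throughout this section we assume that
\begin{equation}\label{eq:few}
\text{fewer than $k$ members of $\mathcal H$ are hit.}
\end{equation}
We must show that the vertex is the origin.

\subsection*{Sites and alarms}

Call a site \emph{faulty} if at least one of its two site hyperplanes is hit.

\begin{lemma}\label{lem:site}
Let $s=(t,i)$ be a site that is not faulty. If $y_s=0$, then $x_{t,i-1}=z_{t,i}=x_{t,i}$. If $y_s=1$, then $z_{t,i}+x_{t,i}\le x_{t,i-1}$.
\end{lemma}

\begin{proof}
The number $u=z_{t,i}+x_{t,i}\in\{0,1,2\}$ differs from both $1+y_s$ and $2-2x_{t,i-1}-y_s$. The four cases are as follows.
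\[
\begin{array}{cc|c|c}
y_s&x_{t,i-1}&\text{excluded values of }u&\text{remaining values of }u\\\hline
0&0&1,\ 2&0\\
0&1&1,\ 0&2\\
1&0&2,\ 1&0\\
1&1&2,\ -1&0,\ 1
\end{array}
\]
The assertion holds in each case.
\end{proof}

Call a site $s=(t,i)$ \emph{broken} if $y_s=0$ and the three bits $x_{t,i-1},z_{t,i},x_{t,i}$ are not all equal. By Lemma~\ref{lem:site}, every broken site is faulty.

\begin{lemma}\label{lem:alarm}
Let $s$ be a site, and suppose that none of the six hyperplanes of the alarm $(s,a)$ is hit. Then $\alpha_{s,a}\ne0$ if and only if $s$ is broken.
\end{lemma}

\begin{proof}
We drop the indices $s$ and $a$. For each $g\in[3]$ we have
\[
\sigma_g+\delta_g\ne1\qquad\text{and}\qquad\tau_g-\sigma_g+y\ne1.
\]

Suppose that $y=1$, so that $s$ is not broken. The second condition gives $\tau_g\ne\sigma_g$. Hence $\sigma_g+\tau_g-y=0$ for each $g$, and $\alpha=0$.

Suppose that $y=0$ and $s$ is not broken. Then every $\delta_g$ is $0$. The first condition gives $\sigma_g=0$, and the second then gives $\tau_g=0$. Hence $\alpha=0$.

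Suppose that $s$ is broken. The $\delta_g$ lie in $\{-1,0,1\}$, have sum $0$ and are not all $0$, so some $\delta_g$ equals $1$. For this $g$ the first condition gives $\sigma_g=1$. Since $y=0$, every term of $\alpha$ is nonnegative, and so $\alpha\ge1$.
\end{proof}

\subsection*{From one level to the next}

Let $m_\ell$ be the number of probes of level $\ell$ with nonzero value.

\begin{lemma}\label{lem:growth}
We have $m_0<k$, and $m_{\ell+1}\le2m_\ell+k$ for $0\le\ell<2h$.
\end{lemma}

\begin{proof}
The number $m_0$ counts the $s\in\mathcal S$ with $\alpha_{s,0}\ne0$. If such an $s$ lies in $[P]$, then the hyperplane $w_s=1$ is hit. If it is a site, then by Lemma~\ref{lem:alarm} either a hyperplane of the alarm $(s,0)$ is hit, or $s$ is broken and hence faulty. Different $s$ give different hit members of $\mathcal H$, so $m_0<k$ by \eqref{eq:few}.

For the second assertion, partition $R_{\ell+1}$ into the pairs $\{(s,j),(s,j+2^\ell)\}$ with $(s,j)\in R_\ell$. If $\ell\ge h$, then $D$ divides $2^\ell$. The two probes in each pair then have the same value, and $m_{\ell+1}=2m_\ell$.

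If $\ell<h$, then $j+2^\ell<D$, so these pairs are disjoint pairs of alarms. The pairs with $\alpha_{s,j}\ne0$ contribute at most $2m_\ell$ to $m_{\ell+1}$. Any other pair that contributes has $\alpha_{s,j}=0\ne\alpha_{s,j+2^\ell}$ and contributes exactly $1$. In that case $s$ is a site, and by Lemma~\ref{lem:alarm} one of the two alarms has a hit hyperplane. By \eqref{eq:few} there are fewer than $k$ such pairs.
\end{proof}

\subsection*{A single level}

The next lemma is the main step. It improves a bound of $3k$ on $m_\ell$ to a bound of $k$, which offsets the growth allowed by Lemma~\ref{lem:growth}.

\begin{lemma}\label{lem:level}
Let $\ell$ be a level with $m_\ell\le3k$. Then:
\begin{enumerate}
\item[(a)] $y_{\ell,i}=0$ for all $i\in[r]$;
\item[(b)] there is an $i\in[r]$ such that $z_{t,i}=0$ for every track $t$ of level $\ell$;
\item[(c)] $m_\ell<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
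In this proof all tracks and sites are of level $\ell$, and we write $y_i$, $Z_i$, $I_v$ for $y_{\ell,i}$, $Z_{\ell,i}$, $I_{\ell,v}$. At this level, let $c_1$ be the number of hit start hyperplanes, $c_2$ the number of faulty sites, and $c_3$ the number of hit control hyperplanes. By \eqref{eq:few}, we have $c_1+c_2+c_3<k$.

At most $4m_\ell\le12k$ elements $v\in[N]$ have $I_v\ne0$, and each of them corresponds to nine tracks. If a track $t=(\ell,v,\lambda)$ has $I_v=0$ and $x_{t,0}=1$, then its start hyperplane is hit. Therefore
\begin{equation}\label{eq:starts}
\sum_tx_{t,0}\le108k+c_1.
\end{equation}

\smallskip
(a) For every site $(t,i)$, the quantity
\[
y_iz_{t,i}+x_{t,i}-x_{t,i-1}
\]
is at most $2$. By Lemma~\ref{lem:site}, it is at most $0$ if the site is not faulty. Sum over all sites. The $x$-terms telescope along each track, so \eqref{eq:starts} gives
\[
\sum_{i=1}^ry_iZ_i\le\sum_t(x_{t,0}-x_{t,r})+2c_2\le108k+c_1+2c_2.
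\]
Each $Z_i$ is a nonnegative integer. If $y_i=1$ and $Z_i=0$, then the $i$th control hyperplane is hit. Hence
\[
\sum_{i=1}^ry_i\le\sum_{i=1}^ry_iZ_i+c_3\le108k+c_1+2c_2+c_3\le110k=T.
\]
If $(y_1,\dots,y_r)$ were nonzero, at least $k$ members of (H6) would therefore be hit, contrary to \eqref{eq:few}. This proves (a).

\smallskip
(b) By (a) and Lemma~\ref{lem:site},
\begin{equation}\label{eq:copy}
x_{t,i-1}=z_{t,i}=x_{t,i}\qquad\text{whenever $(t,i)$ is not faulty.}
\end{equation}
So a track with $x_{t,0}=0$ and no faulty site has $z_{t,i}=0$ for all $i$. Together with \eqref{eq:starts}, this gives
\[
0\le Z_i\le108k+c_1+c_2\le T\qquad\text{for all }i\in[r].
\]
Split $[r]$ into $k$ intervals of length $kT$. Since $c_2<k$, there is an interval $J$ among them such that no site $(t,i)$ with $i\in J$ is faulty, on any track. If $i,i+1\in J$, then \eqref{eq:copy} gives $z_{t,i}=x_{t,i}=z_{t,i+1}$ for every track $t$. Thus $Z_i$ takes a single value $Z\in\{0,\dots,T\}$ on $J$.

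If $Z\ne0$, then exactly $k$ indices $i\in J$ satisfy $\kappa(i)=Z$. For each of them $y_i+Z_i/\kappa(i)=0+1=1$, so $k$ control hyperplanes are hit, contrary to \eqref{eq:few}. Hence $Z=0$, and (b) holds for any $i\in J$.

\smallskip
(c) Let $S\subseteq R_\ell$ be the set of probes with nonzero value, so that $|S|=m_\ell\le3k$. By the choice of $\varphi_\ell$, at least $m_\ell$ elements $v\in[N]$ have exactly one preimage in $S\times[4]$. For such a $v$, the sum defining $I_v$ has exactly one nonzero term. Hence $I_v=\lambda$ for some $\lambda\in\Lambda$.

Consider the track $t=(\ell,v,\lambda)$. If $x_{t,0}=0$, its start hyperplane is hit. If $x_{t,0}=1$, it has a faulty site, since otherwise \eqref{eq:copy} would give $z_{t,i}=1$ for all $i$, contrary to (b). Different $v$ give different tracks. Therefore $m_\ell\le c_1+c_2<k$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

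By Lemma~\ref{lem:growth}, we have $m_0<k$. If $\ell<2h$ and $m_\ell<k$, then $m_{\ell+1}\le3k$ by Lemma~\ref{lem:growth}, and so $m_{\ell+1}<k$ by Lemma~\ref{lem:level}(c). By induction, $m_\ell<k$ for every level $\ell$. Thus Lemma~\ref{lem:level} applies to every level, and all control variables are $0$.

At level $2h$ the index $j$ of a probe takes $D^2$ consecutive values, so each alarm is read by exactly $D$ probes. Since $m_{2h}<k\le D$, every alarm has value $0$. Hence all padding variables are $0$. As the control variables are $0$, every site $s$ satisfies
\[
0=\alpha_{s,a}=\sum_{g=1}^3(\sigma_{s,a,g}+\tau_{s,a,g})\qquad(0\le a<D).
\]
So all the variables $\sigma$ and $\tau$ are $0$.

If some site were broken, then by Lemma~\ref{lem:alarm} each of its $D\ge k$ alarms would have a hit hyperplane, contrary to \eqref{eq:few}. So no site is broken. As the control variables are $0$, this means that on each track $t$ the variables $x_{t,0},z_{t,1},x_{t,1},\dots,z_{t,r},x_{t,r}$ are all equal. By Lemma~\ref{lem:level}(b), one of them is $0$, so all of them are $0$.

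The vertex is therefore the origin. Hence $\mathcal H$ is an almost $k$-cover, and \eqref{eq:size} gives the theorem. \qed

\section{Concluding remarks}

\paragraph{Other fields.}
All our equations have coefficients in $\mathbb Z[1/T!]$. Each has right side $1$ or $2$, and each contains a variable with coefficient $1$. Reduction modulo a prime $p>T$ therefore gives hyperplanes that avoid the origin, and it preserves every incidence with a vertex of the cube. So Theorem~\ref{thm:main} holds for $\{0,1\}^n\subseteq\mathbb F^n$ whenever the field $\mathbb F$ has characteristic $0$ or greater than $110k$. Some condition on the characteristic is necessary, since over $\mathbb F_2$ the excess is at least $\lfloor\frac{k-1}2\rfloor\log\frac{2n}{k-1}$ \cite{BBDM}.

\paragraph{Coordinate hyperplanes.}
Combining Corollary~\ref{cor:main} with Alon's result quoted in the introduction shows that, for $k>2^{25}$ and $n$ sufficiently large, no minimum almost $k$-cover contains all $n$ hyperplanes $x_i=1$.

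\paragraph{What remains open.}
For large $n$, the minimum excess lies between $2k-3$ and $O(k\log^2k)$, and we do not know whether it is $O(k)$. We also do not know the least $k$ for which the Clifton--Huang conjecture fails. In particular, our argument does not decide the case $k=4$.

\end{document}
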